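\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\title{\Large\bf Gaussian and Poisson limits for viscous\\ Hamilton--Jacobi equations with random initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large time statistics of solutions to $u_t=\Delta u+|\nabla u|^q$ in $\R^N$ starting from a stationary random field, without using the Hopf--Cole formula. For $q\ge2$ and data with a finite range of dependence, the rescaled fluctuations converge to the heat flow of white noise. This holds for data of any size and extends to non-convex $C^2$ Hamiltonians.

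For $1<q<2$ the nonlinear term prevails in every dimension, even where power counting declares it irrelevant. Gaussian data lead, at fixed viscosity, to an inviscid solution generated by a Poisson process. The moments of the gradient obey a logarithmic law of Kida type with explicit constants, and the viscosity lowers the solution by an amount of order $(\log t)^{(2-q)/(2q)}$. For data with flat plateaus at their top level, the solution approaches that level at the rate $(\log t)^{-(2-q)/(N(q-1))}$.
\end{abstract}

\section{Introduction}

This paper deals with the behavior as $t\to\infty$ of the solution to
\begin{align}
&u_t=\Delta u+H(\nabla u),\qquad x\in\R^N,\ t>0,\label{eq}\\
&u(x,0)=u_0(x),\qquad x\in\R^N,\label{ini}
\end{align}
when $u_0$ is a random field whose law is invariant under translations. The model case is $H(\xi)=|\xi|^q$, $q>1$. The Laplacian averages the initial values and should produce a central limit theorem, whereas the gradient term selects the highest values and should produce an extreme value law. We wish to know which statistics emerges.

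The question goes back to Krug and Spohn \cite{KS}, who used this equation to describe the smoothing of a growing surface. For data with increments of order $|x|^\zeta$, their scaling theory predicts a length scale $t^{1/z}$ with $z=\min\{2,q+\zeta(1-q)\}$. A stationary field has no non-trivial continuous scaling limit, and for such data heuristics give two different answers. Putting $\zeta=0$ places the transition at $q=2$. On the other hand, the heat flow of a weakly dependent field has fluctuations of order $t^{-N/4}$, and along it $|\nabla u|^q$ is negligible compared with $\Delta u$ as soon as $q>(N+4)/(N+2)$.

The rigorous theory concerns $q=2$, that is, decaying Burgers turbulence, where $e^u$ solves the heat equation. Gaussian limits were obtained in that case by Bulinskii and Molchanov \cite{BM} and by Albeverio, Molchanov and Surgailis \cite{AMS}; see also \cite{FSW,Wo}. At \emph{zero} viscosity, Kida \cite{Ki} found a logarithmic correction to the decay of the energy. The underlying Poisson limit was conjectured by Gurbatov and Saichev and proved by Molchanov, Surgailis and Woyczy\'nski \cite{MSW}; the history is told in \cite{GSAFT}. These works start from the explicit formula for the solution. To our knowledge, no large time limit law was known for \eqref{eq} with stationary data and a non-quadratic $H$.

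We prove such limit laws for all $q>1$ and $N\ge1$. The transition takes place at $q=2$. For $q\ge 2$ the limit is Gaussian, and it is the same, up to two constants, for a wide class of Hamiltonians. For $q<2$, rare high peaks of a Gaussian datum resist diffusion and end up governing the whole solution.

\medskip
Throughout, $H$ is either $|\xi|^q$, $q>1$, or satisfies \eqref{H} below. For $f\in W^{1,\infty}(\R^N)$, equation \eqref{eq} has a unique solution $S_tf$ with datum $f$ which is bounded together with its gradient, and it is classical for $t>0$ (see \cite{AB,GGK} for powers; in general, truncate $H$ outside a ball). The semigroup $S_t$ preserves order and commutes with translations and with the addition of constants. Hence it is a contraction in $L^\infty$ and increases neither $\|f\|_\infty$ nor $\|\nabla f\|_\infty$. We always assume that
\begin{equation}\label{D}
u_0\text{ is stationary and locally Lipschitz, and }\ \E\exp(\lambda|u_0|_{B_1})<\infty\ \text{ for all }\lambda>0,
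\end{equation}
where $|f|_A:=\|f\|_{L^\infty(A)}+\|\nabla f\|_{L^\infty(A)}$. Lemma \ref{exist} shows that \eqref{eq}--\eqref{ini} then has almost surely a unique solution of logarithmic growth, which we denote by $u$.

\medskip
\noindent{\bf Notations.} $B(x,r)$ is a closed ball, $B_r=B(0,r)$, and $\pi_{x,r}$ is the nearest point projection onto $B(x,r)$. We write $G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/(4t)}$, and $\W$ is a white noise on $\R^N$. For $p<\infty$, $\|\cdot\|_p$ is the norm of $L^p(\Pp)$, while $\|\cdot\|_\infty$ is the supremum over $x$. Events depending on a large parameter hold \emph{with overwhelming probability} (w.o.p.) if the probability of their complement decays faster than every power of that parameter. The positive constants $c,C$ are deterministic. They may depend on $N$, $H$, the law of $u_0$ and fixed exponents, but not on the large parameters.

\section{Results and comments}

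Two kinds of data will be used. The first is defined by a finite range of dependence $r_0$:
\begin{equation}\label{F}
\text{the restrictions of $u_0$ to any two sets at distance at least $r_0$ are independent.}
\end{equation}
The second consists of the Gaussian fields
\begin{equation}\label{Ga}
u_0=k*\W,\qquad 0\ne k\in W^{3,2}(\R^N),\qquad \|k\|_{W^{3,2}(\R^N\setminus B_\rho)}\le C\rho^{-\alpha_0}\ \text{ for some }\alpha_0>0 .
\end{equation}
These satisfy \eqref{D}, and also \eqref{F} if $k$ has compact support. In general their covariance need not be integrable.

\subsection{Twice differentiable Hamiltonians}

Here we suppose that, for some $K\ge1$,
\begin{equation}\label{H}
H\in C^2,\quad H(0)=0,\quad |\nabla H(\xi)|\le K|\xi|(1+|\xi|)^K,\quad H(\xi)-\xi\cdot\nabla H(\xi)\le K|\xi|^2 .
\end{equation}
Examples are $|\xi|^q$ with $q\ge2$ and all quadratic forms, definite or not.

\begin{theo}\label{T1}
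Assume \eqref{D}, \eqref{F} and \eqref{H}. The limits
\[
m:=\lim_{t\to\infty}\E\, u(0,t),\qquad \sigma_*^2:=\lim_{t\to\infty}\int_{\R^N}\Cov\big(u(x,t),u(0,t)\big)\,dx
\]
exist and are finite. As $T\to\infty$,
\begin{equation}\label{clt}
T^{N/4}\big(u(\sqrt T x,T\tau)-m\big)\ \longrightarrow\ \sigma_*\,(G_\tau*\W)(x)
\end{equation}
in law, for the topology of locally uniform convergence in $(x,\tau)\in\R^N\times(0,\infty)$ of functions and of their spatial gradients. If $u_0$ is given by \eqref{Ga} with $k$ compactly supported, then $\sigma_*\ge|\int k|$.
\end{theo}

For $H(\xi)=|\xi|^2$ this is the Gaussian scenario of \cite{BM,AMS}. Gaussian limits for equations with a reaction term instead of a gradient term were recently proved, at weak coupling, in \cite{GRZ,CD}. Theorem \ref{T1} has no small parameter.

\begin{remark}
If $\|\nabla u_0\|_\infty$ is bounded by a deterministic constant, the theorem applies to \emph{every} $H\in C^2$, with $u(x-t\nabla H(0),t)-tH(0)$ in place of $u$. Indeed, this substitution removes the affine part of $H$, and the remainder may be cut off outside a large ball. For $N=1$ we thus obtain a limit theorem for $v=u_x$, which solves the conservation law $v_t=v_{xx}+H(v)_x$ with an arbitrary $C^2$ flux.
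\end{remark}

\subsection{Subquadratic powers}

Let now $H(\xi)=|\xi|^q$ with $1<q<2$, and set
\[
q'=\frac q{q-1},\qquad a=\frac{2-q}{q-1},\qquad \gamma=\frac{2-q}q,\qquad L(y)=(q-1)\Big(\frac{|y|}{q}\Big)^{q'} .
\]
Given a Poisson process $(y_i,h_i)$ on $\R^N\times\R$ with intensity $e^{-h}\,dy\,dh$, define
\[
Z(x,\tau):=\max_i\Big\{h_i-\tau L\Big(\frac{x-y_i}\tau\Big)\Big\}.
\]
This is a Hopf--Lax solution to $Z_\tau=|\nabla Z|^q$, and each $Z(x,\tau)$ has a Gumbel law.

\begin{theo}\label{T2}
Let $1<q<2$ and assume \eqref{Ga}. Put $\sigma^2=\E\,u_0(0)^2$ and
\[
z_T=\Big(\frac{2N}q\log T\Big)^{1/2},\qquad \delta_T=\frac{\sigma}{z_T},\qquad \ell_T=T^{1/q}\,\delta_T^{1/q'} .
\]

a) There are numbers $m_T$ such that, as $T\to\infty$,
\[
U_T(x,\tau):=\frac{u(\ell_Tx,T\tau)-m_T}{\delta_T}\ \longrightarrow\ Z(x,\tau)
\]
in law, locally uniformly in $\R^N\times(0,\infty)$. The finite-dimensional distributions of $\nabla U_T$ converge to those of $\nabla Z$.

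b) For every $p>0$,
\begin{equation}\label{kida}
\E|\nabla u(0,T)|^p\ \sim\ \frac{\Gamma(N/q'+p/q)}{\Gamma(N/q')}\,\Big(\frac{\delta_T}{(q-1)T}\Big)^{p/q}.
\end{equation}

c) For large $T$, we have $c\,z_T^\gamma\le\sigma z_T-m_T\le C\,z_T^\gamma$.
\end{theo}

Setting formally $N=1$ and $p=q=2$ in \eqref{kida} gives Kida's inviscid law $T^{-1}(\log T)^{-1/2}$ \cite{Ki,GSAFT}. For $q=2$ any positive viscosity eventually destroys this law. For $q<2$ its analogue persists.

Part c) shows that the theorem cannot be obtained by neglecting the viscosity. The maximum of $u_0$ over $B_{\ell_T}$ is close to $\sigma z_T$. The solution stays below this level by a diverging amount, while its fluctuations, of order $\delta_T$, tend to zero. We therefore need the extreme value statistics of peaks which have already been reshaped by the nonlinear equation. Their law is not explicit, but their heights are convex functions of $u_0$, and this turns out to be enough.

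The last result shows that unbounded peaks are not needed for the failure of \eqref{clt}.

\begin{theo}\label{T3}
Let $1<q<2$. Assume \eqref{D}, \eqref{F}, $u_0\le0$, $\Pp(u_0(0)<0)>0$, and
$\Pp(u_0=0\text{ in }B_r)\ge e^{-Cr^N}$ for $r\ge1$. Then, almost surely, for all large $t$,
\[
-C(\log t)^{-a/N}\le u(0,t)\le-c\,(\log t)^{-a/N}.
\]
\end{theo}

An example is $u_0(x)=-\eps\max_i(1-|x-x_i|)^+$, where $(x_i)$ is a homogeneous Poisson process and $\eps>0$ is arbitrarily small. As for Brownian motion among traps \cite{Sz}, the rate is dictated by the largest clearings.

\medskip
Section 3 contains the construction of $u$ and some deterministic estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6, respectively.

\section{Preliminary estimates}

We first measure the influence of distant data.

\begin{lem}\label{loc}
Let $|f|_{\R^N},|g|_{\R^N}\le M$ and $f=g$ in $B(x,r)$. Let $\beta(\tau)$ be the maximum of $|\nabla H(\xi)|$ over $|\xi|\le\max\{\|\nabla S_\tau f\|_\infty,\|\nabla S_\tau g\|_\infty\}$. If $r\ge2\sqrt N\int_0^t\beta$, then
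\[
|S_tf(x)-S_tg(x)|\le4NM\,e^{-r^2/(16Nt)}.
\]
\end{lem}

\begin{proof}
Take $x=0$. The difference $w$ of the two solutions satisfies $w_\tau-\Delta w=b\cdot\nabla w$ with $|b|\le\beta(\tau)$. For $\lambda>0$, the function
\[
2M\sum_{i,\pm}\exp\Big(\lambda\Big(\pm y_i-\frac r{\sqrt N}+\int_0^\tau\beta\Big)+\lambda^2\tau\Big)
\]
is a supersolution of this equation and dominates $|w(y,0)|$ at $\tau=0$. Choose $\lambda=r/(4\sqrt N t)$.
\end{proof}

We shall also use the standard interior estimate: if $w_t-\Delta w=b\cdot\nabla w$ with $|b|\le V$ in $\mathcal Q=B(x,1/V)\times(t-V^{-2},t]$, then
\begin{equation}\label{int}
|\nabla w(x,t)|\le CV\sup\nolimits_{\mathcal Q}|w| .
\end{equation}
For $R\ge2$ and $\eps\in(0,1]$, put
\[
u^R(t):=S_t(u_0\circ\pi_{0,R}),\qquad \Omega(R,\eps):=\{|u_0|_{B_r}\le\eps\log r\ \text{ for all }r\ge R\}.
\]
By \eqref{D}, $\Pp(|u_0|_{B_{2r}}>\eps\log r)\le Cr^{N-\lambda\eps}$ for every $\lambda$. Summing over dyadic $r$, we see that $\Omega(R,\eps)$ holds w.o.p.\ as $R\to\infty$.

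\begin{lem}\label{exist}
Almost surely, \eqref{eq}--\eqref{ini} has a unique classical solution such that $(|u|+|\nabla u|)/\log(2+|x|+t)$ is bounded. It is stationary in $x$. There is a deterministic $R_0$ such that, for $R\ge R_0$ and on $\Omega(R,1)$,
\begin{equation}\label{trunc}
|u-u^R|+|\nabla u-\nabla u^R|\le e^{-R}\quad\text{in }B_{R/2}\times(0,\sqrt R\,].
\end{equation}
Moreover, for every $\lambda>0$,
\begin{equation}\label{crude}
\E\exp\big(\lambda|u(0,t)|+\lambda|\nabla u(0,t)|\big)\le C(1+t)^{2\lambda}.
\end{equation}
\end{lem}

\begin{proof}
Work on $\Omega(R,1)$, and let $R\le r\le r'\le2r$ and $w=u^{r'}-u^r$. The drift in the equation for $w$ is bounded by a power of $\log r$. Lemma \ref{loc} with radius $r/4$ gives $|w|\le Ce^{-cr^{3/2}}$ in $B_{3r/4}\times(0,\sqrt r\,]$. Extend $w$ by zero to negative times in this ball. Then \eqref{int} gives a bound of the same form for $\nabla w$ in $B_{r/2}\times(0,\sqrt r\,]$. Summing over dyadic $r$, we find that $u^r$ converges to a solution $u$ satisfying \eqref{trunc}.

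Let $R_*$ be the least integer $R\ge R_0$ for which $\Omega(R,1)$ occurs; it has finite moments of all orders. By \eqref{trunc},
\[
|u(x,t)|+|\nabla u(x,t)|\le1+\log\max\{R_*,2|x|,t^2\}.
\]
This yields the growth bound and \eqref{crude}. The difference of two solutions in this class solves a linear equation with a drift of sublinear growth, and comparison with $\eps e^{\lambda t}(1+|x|^2)$, $\lambda$ large, shows that it vanishes. Stationarity follows from uniqueness.
\end{proof}

By \eqref{crude} and H\"older's inequality, the complement of an overwhelming event contributes less than any power of the large parameter to the moments computed below. We use this without further mention.

\medskip
In the rest of this section, $H(\xi)=|\xi|^q$, $1<q<2$, and $f\in W^{1,\infty}(\R^N)$ with $\|f\|_\infty\le M$. Propositions 3.1 and 3.2 of Benachour, Karch and Lauren\c cot \cite{BKL} (the first is derived there from \cite{BL}), applied to $-S_tf$, state that
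\begin{equation}\label{bkl}
\|\nabla S_tf\|_\infty\le C M^{1/q}t^{-1/q},\qquad D^2S_tf\ge-CM^{\gamma}t^{-2/q}\,\mathrm{Id}.
\end{equation}
Since $L$ is the Legendre transform of $H$, we also have the control formula \cite{FS}
\begin{equation}\label{control}
S_tf(x)=\sup_v\mathbf E\Big[f\Big(x+\int_0^tv+\sqrt2\,\mathcal B_t\Big)-\int_0^tL(v)\Big],
\end{equation}
where $\mathcal B$ is an auxiliary Brownian motion and $v$ runs over bounded progressively measurable controls. In particular, $f\mapsto S_tf(x)$ is convex. Without the noise, \eqref{control} defines the Hopf--Lax semigroup $Q_tf(x)=\sup_y\{f(y)-tL((x-y)/t)\}$.

\begin{lem}\label{det}
a) For $t\ge2s>0$, we have $\|S_tf-Q_tS_sf\|_\infty\le CM^{1/q}s^{-\gamma/2}+CMs/t$.

b) If $f\ge h$ in $B(y,r)$, then $S_tf(x)\ge h-Cr^{-a}$ whenever $|x-y|\le\sqrt t/2$.

c) For $\lambda>0$, we have $S_tf\le\lambda^{-1/\gamma}t+\lambda^{-1}\log(G_t*e^{\lambda f})$.
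\end{lem}

\begin{proof}
a) By \eqref{control}, $\|S_\tau g-Q_\tau g\|_\infty\le\sqrt{2N\tau}\,\|\nabla g\|_\infty$. Apply this on each interval $[2^js,2^{j+1}s]\cap[s,t]$. Since $Q$ is a contraction semigroup, \eqref{bkl} gives
\[
\|S_tf-Q_{t-s}S_sf\|_\infty\le CM^{1/q}\sum_{j\ge0}(2^js)^{1/2-1/q}\le CM^{1/q}s^{-\gamma/2}.
\]
At a maximizer for $Q_tS_sf$ the cost $tL((x-y)/t)$ is at most $2M$. Replacing $t$ by $t-s$ multiplies it by $(1-s/t)^{1-q'}$. Hence $0\le Q_tS_sf-Q_{t-s}S_sf\le CMs/t$.

b) Take $y=0$ and $h=0$. We use a self-similar barrier with the boundary singularity of Lasry and Lions \cite{LL}. With $\theta=r^2+t$, $\xi=x/\sqrt\theta$ and $\phi=(1-|\xi|^2)^{-a}$, let
\[
w=-Ar^{-a}+\theta^{-a/2}(A-B\phi(\xi)),\qquad|\xi|<1 .
\]
Since $(a+1)q=a+2$,
\begin{align*}
\theta^{1+a/2}\big(w_t-\Delta w-|\nabla w|^q\big)&=-\tfrac a2A+B\big(\tfrac a2\phi+\tfrac12\xi\cdot\nabla\phi+\Delta\phi\big)-B^q|\nabla\phi|^q\\
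&\le-\tfrac a2A+\big(CB-(2aB|\xi|)^q\big)(1-|\xi|^2)^{-a-2}.
\end{align*}
Choose $B$ so that the last term is non-positive for $|\xi|\ge1/2$, and then $A$ so that the sum is negative for $|\xi|\le1/2$. Thus $w$ is a subsolution. It is negative at $t=0$ and tends to $-\infty$ as $|\xi|\to1$, so $S_tf\ge w$. Finally, $w\ge-Cr^{-a}$ for $|\xi|\le1/2$.

c) We have $|\xi|^q\le\lambda|\xi|^2+\lambda^{-1/\gamma}$, so $\exp(\lambda(S_tf-\lambda^{-1/\gamma}t))$ is a bounded subsolution of the heat equation.
\end{proof}

\section{Diffusive case}

We assume \eqref{D}, \eqref{F} and \eqref{H}. The idea is to restart the equation at a large time $s$ and to enclose $u$ between the solutions with Hamiltonians $\pm\kappa|\xi|^2$, where $\kappa:=K2^K$. The gap between them is quadratic in the fluctuations at time $s$, which permits an induction on scales. Arguments of this general type are familiar in quantitative homogenization \cite{AKM}.

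\begin{lem}\label{bern}
If $f\in W^{1,\infty}(\R^N)$ and $\|f\|_\infty\le M$, then $\|\nabla S_tf\|_\infty\le e^{(K+1)M}t^{-1/2}$.
\end{lem}

\begin{proof}
We use Bernstein's method. Let $v=S_tf$, $\mathcal L=\partial_t-\Delta-\nabla H(\nabla v)\cdot\nabla$ and $\phi=e^{(K+1)(v+M)}$. Then $\mathcal L|\nabla v|^2\le0$. By \eqref{H}, $\mathcal Lv\le K|\nabla v|^2$, so that $\mathcal L\phi\le-|\nabla v|^2$. Hence $\mathcal L(t|\nabla v|^2+\phi)\le0$, and the maximum principle concludes.
\end{proof}

The stationary field $Y^\rho(x,s):=S_s(u_0\circ\pi_{x,\rho})(x)$ has range of dependence $3\rho$ if $\rho\ge r_0$.

\begin{lem}\label{dep}
Let $\eta>0$, $p,n\ge1$, and let $\psi(z)=z$ or $\psi(z)=e^{\pm\kappa z}$. For $s\ge1$ and $\rho\ge s^{1/2+\eta}$,
\[
\|\psi(u(0,s))-\psi(Y^\rho(0,s))\|_p\le C\rho^{-n}.
\]
\end{lem}

\begin{proof}
We may assume that $\rho$ is large. Let $R=\rho^4$ and, on $\Omega(R,\eps)$, apply Lemma \ref{loc} to $u_0\circ\pi_{0,R}$ and $u_0\circ\pi_{0,\rho}$ with $M=4\eps\log\rho$. Lemma \ref{bern} and \eqref{H} give
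\[
\beta(\tau)\le K(1+M)^Ke^{(K+1)M}\tau^{-1/2},
\]
whereas $\rho/\sqrt s\ge\rho^{\theta}$ with $\theta=2\eta/(1+2\eta)$. The condition of Lemma \ref{loc} is thus met if $\eps$ is small. With \eqref{trunc}, we get $|u(0,s)-Y^\rho(0,s)|\le C\exp(-c\rho^{2\theta})$. Off this event, use \eqref{crude} and $|Y^\rho(0,s)|\le|u_0|_{B_\rho}$.
\end{proof}

\begin{lem}\label{sand}
Let $\lambda\ge\kappa$. W.o.p.\ as $s\to\infty$, for all $|x|\le s^2$ and $t\in(s,s^2]$,
\begin{equation}\label{sandw}
\pm u(x,t)\le\lambda^{-1}\log\big(G_{t-s}*e^{\pm\lambda u(s)}\big)(x)+e^{-s}.
\end{equation}
Furthermore,
\begin{equation}\label{expm}
\sup_{t\ge0}\E\,e^{\lambda|u(0,t)|}<\infty .
\end{equation}
\end{lem}

\begin{proof}
Let $R=s^4$ and $\eps=1/(8K+8)$. On $\Omega(R,\eps)$, Lemma \ref{bern} gives $|\nabla u^R|\le1$ for $t\ge s$. As $|H(\xi)|\le\kappa|\xi|^2$ for $|\xi|\le1$, both $e^{\pm\lambda u^R}$ are subsolutions of the heat equation for $t\ge s$. This proves \eqref{sandw} for $u^R$, with no error term. The region outside $B_{R/2}$ contributes at most $CR^{\lambda}e^{-cR^{3/2}}$ to the convolution, while $e^{\pm\lambda u^R}\ge R^{-\lambda}$. Discarding it and using \eqref{trunc}, we get \eqref{sandw}.

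Taking expectations, we find for large $s$ and $t\in(s,2s]$ that
\[
\E\,e^{\pm\lambda u(0,t)}\le\exp(\lambda e^{-s})\,\E\,e^{\pm\lambda u(0,s)}+C/s .
\]
Iteration along dyadic times gives \eqref{expm}.
\end{proof}

Let $m(s)=\E\,u(0,s)$, $X(x,s)=u(x,s)-m(s)$ and $X_s=X(0,s)$.

\begin{prop}\label{decay}
For all $p\ge1$ and $\eps>0$, we have $\|X_s\|_p\le Cs^{-N/4+\eps}$ for $s\ge1$.
\end{prop}

\begin{proof}
Put $m_\pm(s)=\pm\kappa^{-1}\log\E\,e^{\pm\kappa u(0,s)}$ and $d(s)=m_+(s)-m_-(s)\ge0$. These functions are bounded by \eqref{expm}. The inequality $e^z\le1+z+z^2e^{|z|}$ and \eqref{expm} give
\begin{equation}\label{d1}
d(s)\le C\|X_s\|_4^2 .
\end{equation}

Let $s$ be large, $t=s^{4/3}$, $\rho=s^{1/2+\eta}$ with $0<\eta\le1/12$, and $p\ge2$. Tile $\R^N$ by cubes of side $3\rho$. They split into $2^N$ families, within each of which the restrictions of $Y^\rho(s)$ are independent. The integrals $w_j$ of $G_{t-s}$ over the cubes satisfy $\sum w_j^2\le C(\rho/\sqrt t)^N$. For independent centered variables, $\|\sum\zeta_j\|_p^2\le C\sum\|\zeta_j\|_p^2$ by the Marcinkiewicz--Zygmund inequality. Together with Lemma \ref{dep} and \eqref{expm}, this yields
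\[
\big\|G_{t-s}*e^{\pm\kappa u(s)}(0)-\E\,e^{\pm\kappa u(0,s)}\big\|_p\le C(\rho/\sqrt t)^{N/2}\|X_s\|_{2p}+Cs^{-n}
\]
for every $n$. Let $\zeta$ be the point of $[m_-(s),m_+(s)]$ closest to $u(0,t)$, and $e_s=|u(0,t)-\zeta|$. From \eqref{sandw} and $\log(1+z)\le z$ we obtain
\begin{equation}\label{d2}
\|e_s\|_p\le Cs^{-N/12+N\eta/2}\|X_s\|_{2p}+Cs^{-n},\qquad\|X_t\|_p\le d(s)+2\|e_s\|_p .
\end{equation}
Since $\zeta$ lies in an interval of length $d(s)$, we have $\E e^{\kappa\zeta}\,\E e^{-\kappa\zeta}\le\cosh^2(\kappa d(s)/2)$. To see this, center the interval and use the inequality of arithmetic and geometric means. Replacing $\zeta$ by $u(0,t)$ changes each factor by $O(\|e_s\|_2)$. With $\eta=1/12$, we arrive at
\begin{equation}\label{d3}
d(s^{4/3})\le\frac2\kappa\log\cosh\frac{\kappa d(s)}2+Cs^{-N/24}.
\end{equation}

Since $d$ is bounded and $\log\cosh z<z$ for $z>0$, taking the upper limit in \eqref{d3} shows that $d(s)\to0$. As $\log\cosh z\le z^2/2$, there is $s_0>1$ such that
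\[
\kappa d(s)\le\tfrac12,\qquad\kappa d(s^{4/3})\le\tfrac14(\kappa d(s))^2+\tfrac12s^{-N/48}\qquad\text{for }s\ge s_0 .
\]
Choose $\alpha\in(0,N/64]$ with $s^{-\alpha}\ge1/2$ on $[s_0,s_0^{4/3}]$. By induction, $\kappa d(s)\le s^{-\alpha}$ for all $s\ge s_0$.

Let $\alpha_*$ be the supremum of the exponents $\alpha$ such that $\|X_s\|_p=O(s^{-\alpha})$ for every $p$. By \eqref{d2} and the bound just proved, $\alpha_*>0$. If $\alpha_*$ is finite, then \eqref{d1} and \eqref{d2}, with $\eta\to0$, imply
\[
\tfrac43\alpha_*\ge\min\{2\alpha_*,\ \alpha_*+N/12\}.
\]
This forces $\alpha_*\ge N/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Below, $\eps>0$ is arbitrarily small and may change from line to line.

\smallskip\noindent{\bf Step 1: linearization.}
Use \eqref{sandw} with $\lambda=\kappa$ and the elementary inequalities of the preceding proof. W.o.p., for $|x|\le s^2$ and $s<t\le s^2$,
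\begin{equation}\label{lin}
\big|u(x,t)-m(s)-G_{t-s}*X(s)(x)\big|\le\kappa\,G_{t-s}*\big(X(s)^2e^{\kappa|X(s)|}\big)(x)+e^{-s}.
\end{equation}
By Proposition \ref{decay}, the right-hand side is $O(s^{-N/2+\eps})$ in $L^2(\Pp)$. Taking expectations and summing over dyadic times, we see that $m$ exists and that $m(s)=m+O(s^{-N/2+\eps})$.

\smallskip\noindent{\bf Step 2: the variance.}
Let $c_s(y)=\E\,X(y,s)X_s$ and $\sigma_s^2=\int c_s$. Lemma \ref{dep} with $\rho=|y|/3$ gives $|c_s(y)|\le C|y|^{-n}$ for $|y|\ge3s^{1/2+\eta}$. Elsewhere we use $|c_s|\le Cs^{-N/2+\eps}$. Since $\eta$ is arbitrary, $\int(\sqrt s+|y|)|c_s(y)|\,dy\le Cs^{1/2+\eps}$. Consequently, for $t_1,t_2\ge t\ge2s$,
\begin{equation}\label{cov}
\begin{split}
\E\big[G_{t_1-s}*X(s)(x_1)\ G_{t_2-s}*X(s)(x_2)\big]&=(G_{t_1+t_2-2s}*c_s)(x_1-x_2)\\
&=\sigma_s^2\,G_{t_1+t_2}(x_1-x_2)+O\big(s^{1/2+\eps}t^{-(N+1)/2}\big).
\end{split}
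\end{equation}
Take $t=s^{4/3}$, and apply \eqref{lin} and \eqref{cov} with any $s'\in[s,2s]$ in place of $s$. We get
\[
(8\pi t)^{N/2}\,\E(u(0,t)-m)^2=\sigma_{s'}^2+O(s^{-1/6+\eps}).
\]
The left-hand side does not depend on $s'$. Hence $|\sigma_{s'}^2-\sigma_s^2|\le Cs^{-1/7}$, and $\sigma_s^2$ has a finite limit $\sigma_*^2$.

\smallskip\noindent{\bf Step 3: the linear part.}
Let $s=T^{3/4}$ and $V_T(x,\tau)=T^{N/4}G_{T\tau-s}*X(s)(\sqrt Tx)$. By \eqref{cov}, the covariance of $V_T$ converges locally uniformly to $\sigma_*^2G_{\tau_1+\tau_2}(x_1-x_2)$, which is that of $\sigma_*G_\tau*\W$.

Consider a finite linear combination of values of $V_T$. By Lemma \ref{dep}, we may replace $X(s)$ in it by $Y^\rho(s)-\E Y^\rho(s)$, where $\rho=s^{1/2+\eta}$ and $\eta$ is small. Splitting the integral over cubes of side $3\rho$, we obtain the sum of a centered $1$-dependent field $(\zeta_j)_{j\in\mathbb Z^N}$ with
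\[
\sum_j\E|\zeta_j|^3\le C\big(T^{N/4}s^{-N/4+\eps}\big)^3(\rho/\sqrt T)^{2N}\le CT^{-N/16+\eps}.
\]
If such a sum has variance $v>0$, its Kolmogorov distance to the centered normal law of variance $v$ is at most $Cv^{-3/2}\sum\E|\zeta_j|^3$ \cite{CS}. The case of a vanishing limit variance being trivial, the finite-dimensional distributions converge. Finally, $V_T$ solves the heat equation and has locally bounded second moments, uniformly in $T$. By interior estimates it is tight together with all its derivatives.

\smallskip\noindent{\bf Step 4: the remainder.}
Let $U$ be the left-hand side of \eqref{clt}. For $(x,\tau)$ in a compact set, $G_{T\tau-s}(\sqrt Tx-y)\le CG_{CT}(y)$. By \eqref{lin}, the supremum of $|U-V_T|$ on this set is bounded w.o.p.\ by a variable of mean $O(T^{N/4}s^{-N/2+\eps})=o(1)$. So $U-V_T\to0$ locally uniformly, in probability.

By Lemma \ref{bern} and \eqref{trunc} with $R=T^3$, we have $|\nabla u(\sqrt Tx,T\tau)|\le T^{-1/2+\eps}$ w.o.p.\ on compact sets. Therefore
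\[
|U_\tau-\Delta U|\le\kappa T^{-N/4}|\nabla U|^2\le\kappa T^\eps|\nabla U| .
\]
The last bound and \eqref{int} give $|\nabla U|\le CT^\eps\sup|U|$, the supremum being taken over a slightly larger compact set. The middle bound then shows that $U_\tau-\Delta U\to0$ locally uniformly, in probability. Interior estimates for the heat equation give the same for $\nabla(U-V_T)$. This proves \eqref{clt}.

\smallskip\noindent{\bf Step 5: Gaussian data.}
Fix $s$, and let $r$ be large and $\rho=\sqrt r$. Shifting $\W$ by $\theta\mathbf 1_{B_r}$ adds the constant $\theta\int k$ to $Y^\rho(x,s)$ when $|x|\le r-2\rho$. Differentiating the Cameron--Martin formula at $\theta=0$, we get $\Cov(Y^\rho(x,s),\W(B_r))=\int k$. Integrate over $B_{r-2\rho}$, and use Lemma \ref{dep} and the Cauchy--Schwarz inequality:
\[
|B_{r-2\rho}|\,\Big|\int k\Big|\le|B_r|^{1/2}\,\Big\|\int_{B_{r-2\rho}}X(x,s)\,dx\Big\|_2+o(1).
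\]
Letting $r\to\infty$ gives $\sigma_s\ge|\int k|$, and we let $s\to\infty$.
\end{proof}

\section{Convergence towards the Poisson profile}

We now assume \eqref{Ga} and $1<q<2$. We run the viscous equation for a time which is a power of $\log T$, find the extreme value statistics of the resulting field, and then apply the Hopf--Lax formula.

The Dudley and Borell inequalities give, for $\phi\in W^{3,2}(\R^N)$ and $z\ge1$,
\begin{equation}\label{bor}
\Pp\big(\|\phi*\W\|_{C^2(B_1)}>Cz\|\phi\|_{W^{3,2}}\big)\le e^{-z^2}.
\end{equation}
Fix a large exponent $A_1$, then a much larger exponent $A_2$, and put
\[
\Lambda=\log T,\qquad R=T^3,\qquad s=\Lambda^{A_1},\qquad\rho=\Lambda^{A_2},\qquad r=\Lambda\rho .
\]
Let $\chi\in C_c^\infty(B_1)$ satisfy $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$. Define
\[
k_\rho=k\,\chi(\cdot/\rho),\qquad v_0=k_\rho*\W,\qquad Y(x)=S_s(v_0\circ\pi_{x,\rho})(x).
\]
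Then $\|k-k_\rho\|_{W^{3,2}}\le C\rho^{-\alpha_0}$, and the standard deviation $\sigma_\rho$ of $v_0$ lies in $[\sigma-\Lambda^{-10},\sigma]$. The field $Y$ is continuous and stationary, with range of dependence $4\rho$.

\begin{lem}\label{red}
W.o.p.\ as $T\to\infty$, we have $|u^R(s)-Y|\le\Lambda^{-10}$ in $B_{R/2}$, and
\[
|u^R(t)-Q_tY|\le2\Lambda^{-10}\quad\text{in }B_{R/4},\qquad\sqrt T\le t\le\sqrt R .
\]
\end{lem}

\begin{proof}
By \eqref{bor}, we may assume that $\Omega(R,1)$ occurs, that $|u_0-v_0|\le C\Lambda\rho^{-\alpha_0}$ in $B_R$, and that $|Y(y)|\le C\log(R+|y|)$ for all $y$. For $|x|\le R/2$, Lemma \ref{loc} with $M=3\Lambda$ allows us to replace the datum $u_0\circ\pi_{0,R}$ by $u_0\circ\pi_{x,\rho}$, with an error $C\Lambda e^{-c\rho^2/s}$ at $(x,s)$. The contraction property then allows us to replace $u_0$ by $v_0$. This proves the first claim.

By Lemma \ref{det} a), $\|u^R(t)-Q_tu^R(s)\|_\infty\le\Lambda^{-10}$ if $A_1$ is large. For $|x|\le R/4$ and $|y|\ge R/2$ we have $tL((x-y)/t)\ge c|y|$. Such $y$ play no role in the suprema defining $Q_tu^R(s)(x)$ and $Q_tY(x)$, so the second claim follows from the first.
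\end{proof}

The main step concerns the tail of the block maximum. Set
\[
F:=\max_{[0,r]^N}Y,\qquad \nu:=\Big(\frac{\ell_T}{r+4\rho}\Big)^N .
\]
Let $\Phi$ be the standard normal distribution function and $\Psi(h):=\Phi^{-1}(\Pp(F\le h))$. The variable $F$ is a convex function of the restriction of $v_0$ to a compact set, and it is $1$-Lipschitz for the supremum norm. Ehrhard's inequality for convex sets \cite{Eh} and the Gaussian isoperimetric inequality (see \cite[Chapter 4]{Bo} for both) imply, respectively, that
\begin{equation}\label{ehr}
\Psi\text{ is concave},\qquad\Psi(h+h')\ge\Psi(h)+h'/\sigma\quad\text{for }h'\ge0 .
\end{equation}
The same concavity is used in \cite{PV} to bound lower deviations. Here it turns rough information on the upper tail into sharp ratio asymptotics.

\begin{lem}\label{tail}
For large $T$ there is $m_T\ge\sigma z_T-Cz_T^\gamma$ such that $P_T(h):=\Pp(F>m_T+\delta_Th)$ satisfies
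\[
\nu P_T(0)=1,\qquad\nu P_T(h)\to e^{-h}\ \text{ locally uniformly},\qquad\nu P_T(h)\le e^{-h/2}\ \text{ for }h\ge0 .
\]
\end{lem}

\begin{proof}
Since $F\le\max_{B_{Cr}}v_0$, \eqref{bor} gives $\Psi(h_0)\ge0$ for $h_0=C\sqrt{\log r}=o(z_T)$. By \eqref{ehr},
\begin{equation}\label{psi1}
\Psi(h)\ge(h-h_0)/\sigma\qquad\text{for }h\ge h_0 .
\end{equation}
For a bound in the other direction, consider the event
\[
v_0(0)\ge\sigma_\rho z,\qquad|\nabla v_0(0)|\le C,\qquad|D^2v_0|\le Cz\ \text{ in }B_1 .
\]
The variables $v_0(0)$ and $\nabla v_0(0)$ are independent. So, for all $z$ larger than a constant, this event has probability at least $\frac12(1-\Phi(z))-e^{-z^2}\ge1-\Phi(z+1)$. On it, $v_0\ge\sigma_\rho z-Cz^\gamma$ in the ball of radius $z^{-1/q'}$ centered at the origin. As $a/q'=\gamma$, Lemma \ref{det} b) yields $F\ge Y(0)>\sigma_\rho z-Cz^\gamma$. Thus
\begin{equation}\label{psi2}
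\Psi(\sigma_\rho z-Cz^\gamma)\le z+1 .
\end{equation}

It follows that $\Psi$ is finite, continuous and increasing on $(h_0,\infty)$. Since $\gamma<1$, \eqref{psi1} and \eqref{psi2} show that $\Psi(z_Th)/z_T\to h/\sigma$ for each $h>0$. These functions are concave, so their one-sided derivatives converge as well:
\[
\Psi'(z_Th)\to1/\sigma\qquad\text{locally uniformly in }h>0 .
\]
Let $\hat z=\Phi^{-1}(1-1/\nu)$ and $m_T=\Psi^{-1}(\hat z)$. We have $\hat z^2=z_T^2+O(\log\Lambda)$, so $\hat z=z_T+o(1)$ and $m_T\sim\sigma z_T$. The lower bound on $m_T$ is \eqref{psi2} with $z=\hat z-1$. Moreover,
\[
\Psi(m_T+\delta_Th)=\hat z+(h+o(1))/z_T
\]
locally uniformly in $h$, which gives $\nu P_T(h)\to e^{-h}$. The last claim follows from \eqref{ehr} and the inequality $1-\Phi(z+z')\le(1-\Phi(z))e^{-zz'}$ for $z,z'\ge0$.
\end{proof}

Let $Y_T(y):=(Y(\ell_Ty)-m_T)/\delta_T$ and, for $A\ge1$,
\[
E_A:=\Big\{\max_{B_A}Y_T>0,\ \text{ and }Y_T(y)\le|y|\text{ for all }|y|\ge A\Big\}.
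\]

\begin{lem}\label{pois}
If $\phi$ is continuous and $\phi(y)\ge|y|-C$, then $\Pp(Y_T\le\phi\text{ in }\R^N)\to\exp(-\int e^{-\phi})$. Moreover, $\Pp(E_A^c)\le Ce^{-cA}$, uniformly for large $T$.
\end{lem}

\begin{proof}
Tile $\R^N$ by cells which are translates of $[0,r+4\rho]^N$. Each cell consists of a block, the corresponding translate of $[0,r]^N$, and of a corridor. The maxima of $Y$ over the blocks are independent copies of $F$.

A corridor is covered by a bounded number of slabs with one side equal to $4\rho$ and the others equal to $r$. A block contains $j\ge c\Lambda$ translates of such a slab at mutual distances at least $4\rho$. If $p$ is the probability that $Y$ exceeds $m_T+\delta_Th$ somewhere in the slab, then $(1-p)^j\ge1-P_T(h)$. So $p\le2P_T(h)/j$ when $P_T(h)\le1/2$, and the probability of exceeding this level in a corridor is at most $CP_T(h)/\Lambda$.

After division by $\ell_T$, the cells have volume $1/\nu$. Let $\phi_i^+$ and $\phi_i^-$ be the maximum and the minimum of $\phi$ on the $i$-th rescaled cell. Then
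\[
\prod_i\big(1-P_T(\phi_i^-)\big)-\frac C\Lambda\sum_iP_T(\phi_i^-)\le\Pp(Y_T\le\phi)\le\prod_i\big(1-P_T(\phi_i^+)\big).
\]
By Lemma \ref{tail} and dominated convergence, $\sum_iP_T(\phi_i^\pm)\to\int e^{-\phi}$, and the largest term tends to zero. This proves the first claim.

The ball $B_A$ contains at least $c\nu A^N$ rescaled blocks, so $\Pp(\max_{B_A}Y_T\le0)\le e^{-cA^N}$. Summing over the cells, we see that the second condition in $E_A$ fails with probability at most $C\int_{|y|\ge A-1}e^{-|y|/2}dy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
{\bf Step 1: convergence of $U_T$.}
Let $Z_T(x,\tau)=Q_\tau Y_T(x)$, and define $\widetilde U_T$ like $U_T$, with $u^R$ in place of $u$. Since $\ell_T^{q'}=T^{q'-1}\delta_T$, we have $Q_{T\tau}Y(\ell_Tx)=m_T+\delta_TZ_T(x,\tau)$. Fix a compact convex set $\mathcal K\subset\R^N\times(0,\infty)$. By Lemma \ref{red} and \eqref{trunc}, w.o.p.
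\begin{equation}\label{close}
|\widetilde U_T-Z_T|+|U_T-\widetilde U_T|+|\nabla U_T-\nabla\widetilde U_T|\le\Lambda^{-9}\qquad\text{in }\mathcal K .
\end{equation}

Given finitely many $(x_j,\tau_j,b_j)$, let $\phi(y)=\min_j\{b_j+\tau_jL((x_j-y)/\tau_j)\}$. The event that $Z_T(x_j,\tau_j)\le b_j$ for all $j$ is $\{Y_T\le\phi\}$. The same event for $Z$ means that no Poisson point lies above the graph of $\phi$, which has probability $\exp(-\int e^{-\phi})$. By Lemma \ref{pois}, the finite-dimensional distributions converge.

On $E_A$ we have $Z_T\ge-CA^{q'}$ in $\mathcal K$, and the supremum defining $Z_T$ may be restricted to $|y|\le CA$. Note that $L\in C^2$, because $q'>2$. Let $A_T$ be the least integer $A$ for which $E_A$ occurs. Then $Z_T$ is bounded, Lipschitz continuous, and semiconvex in $x$ on $\mathcal K$, with constants at most $\Theta_T:=CA_T^{q'}$. By Lemma \ref{pois}, every moment of $\Theta_T$ is bounded uniformly in $T$. Hence $Z_T$ is tight, and $U_T\to Z$ in law by \eqref{close}. The same argument shows that $Z$ is locally Lipschitz.

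\smallskip\noindent{\bf Step 2: convergence of the gradient.}
On $\Omega(R,1)$, the Hessian bound in \eqref{bkl} gives
\[
D^2\widetilde U_T\ge-C\ell_T^2\,\delta_T^{-1}\Lambda^\gamma T^{-2/q}\,\mathrm{Id}=-C(\Lambda/\delta_T)^\gamma\,\mathrm{Id}\ge-C\Lambda^2\,\mathrm{Id}\qquad\text{in }\mathcal K .
\]
For a unit vector $e$, write $D_e^\theta g(x)=(g(x+\theta e)-g(x))/\theta$. Let $\theta_0=\Lambda^{-4}\le\theta\le1$, and take $\mathcal K$ large enough to contain the points involved. We use successively the semiconvexity of $\widetilde U_T$, the estimate \eqref{close} and the semiconvexity of $Z_T$. W.o.p.,
\begin{equation}\label{grad}
\partial_eU_T\le D_e^{\theta_0}\widetilde U_T+C\Lambda^{-2}\le D_e^{\theta_0}Z_T+C\Lambda^{-2}\le D_e^\theta Z_T+\Theta_T\theta+C\Lambda^{-2}.
\end{equation}
Replacing $e$ by $-e$ gives the matching lower bound. By Rademacher's theorem and stationarity, $Z(\cdot,\tau)$ is almost surely differentiable at any given point. Letting $T\to\infty$ and then $\theta\to0$, at finitely many points and in all coordinate directions at once, completes the proof of a).

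\smallskip\noindent{\bf Step 3: moments.}
By \eqref{grad} with $\theta=1$ and \eqref{crude}, all moments of $|\nabla U_T(0,1)|$ are bounded. Hence they converge to those of $|\nabla Z(0,1)|$. The points $(y_i,h_i-L(y_i))$ form a Poisson process with the product intensity $e^{-L(y)}dy\,e^{-h}dh$. So the location $y_*$ of the highest one has a density proportional to $e^{-L}$, and $L(y_*)$ has the Gamma law of parameter $N/q'$. Finally,
\[
|\nabla Z(0,1)|^q=|\nabla L(y_*)|^q=\frac{L(y_*)}{q-1},\qquad\nabla u(0,T)=\Big(\frac{\delta_T}T\Big)^{1/q}\nabla U_T(0,1).
\]
This proves b).

\smallskip\noindent{\bf Step 4: the viscous shift.}
In view of Lemma \ref{tail}, it remains to bound $m_T$ from above. Write $z=z_T$ and $f=u_0\circ\pi_{0,R}$. For a small $\theta>0$, put
\[
J=\lfloor\theta z^{1+\gamma}\rfloor,\qquad\lambda=\frac z{\sigma J},\qquad t_0=\frac1{\lambda^2J}.
\]
Note that $t_0\to0$ as $T\to\infty$. Let $|x|\le R/2$, and let $x_1,\dots,x_J$ be auxiliary independent points with density $G_{t_0}(x-\cdot)$. Then
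\[
\E\big(G_{t_0}*e^{\lambda f}(x)\big)^J=\mathbf E\exp\Big(\frac{\lambda^2}2\sum_{i,j}\Cov\big(f(x_i),f(x_j)\big)\Big).
\]
Every covariance is at most $\sigma^2$, and Plancherel's formula gives $\Cov(u_0(y),u_0(0))\le\sigma^2-c|y|^2$ for $|y|\le1$. Let $e$ be a unit vector. Outside an event of probability $Ce^{-cJ}$, each of the two balls $B(x\pm2\sqrt{t_0}\,e,\sqrt{t_0})$ contains at least $cJ$ of the points, and then the sum is at most $J^2(\sigma^2-ct_0)$. For large $T$ the expectation is therefore at most $e^{z^2/2-3c_1J}$, with $c_1>0$ independent of $\theta$.

Choose $\theta$ so that $\sigma(\sigma\theta)^{1/\gamma}\le c_1$; then $\lambda^{-1/\gamma}t_0\le c_1/\lambda$. Lemma \ref{det} c) and Markov's inequality give
\[
\Pp\big(u^R(x,t_0)>\sigma z-c_1/\lambda\big)\le e^{z^2/2-3c_1J}\,e^{-z^2+2c_1J}=T^{-N/q}e^{-c_1J}.
\]
Apply this on a grid of mesh $1/\Lambda$ covering the $\rho$-neighborhood of $[0,r]^N$. The number of grid points is bounded by a power of $\Lambda$, while $J\ge c\sqrt\Lambda$. Also, $u^R(t_0)$ is $3\Lambda$-Lipschitz on $\Omega(R,1)$. Hence, with probability $1-o(T^{-N/q})$, we have $u^R(t_0)\le h:=\sigma z-c_1/\lambda+C$ in this neighborhood.

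We now apply Lemma \ref{loc} to $u^R(t_0)$ and $\min\{u^R(t_0),h\}$, and then Lemma \ref{red}. This gives
\[
\Pp(F>h+1)=o(T^{-N/q})<1/\nu .
\]
Thus $m_T\le h+1\le\sigma z-cz^\gamma$, which proves c).
\end{proof}

\section{Proof of Theorem \ref{T3}}

Let $T$ be large, $R=T^3$ and $f=u_0\circ\pi_{0,R}$. We show that, outside an event of probability $O(1/T)$, both bounds hold for $u^R(0,t)$ and all $t\in[T,2T]$. The theorem then follows from \eqref{trunc} and the Borel--Cantelli lemma along $T=2^j$.

\smallskip\noindent{\bf Step 1: lower bound.}
Let $r=(c\log T)^{1/N}$, with $c$ so small that $\Pp(u_0=0\text{ in }B_r)\ge T^{-1/4}$. The ball $B_{\sqrt T/2}$ contains at least $T^{1/3}$ balls of radius $r$ at mutual distances at least $r_0$. By \eqref{F}, $u_0$ vanishes on one of them with probability at least $1-\exp(-T^{1/12})$. Lemma \ref{det} b) then gives $u^R(0,t)\ge-Cr^{-a}$ for all $t\ge T$.

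\smallskip\noindent{\bf Step 2: upper bound.}
Choose $\theta\in(0,1)$ with $\Pp(u_0\le-\theta\text{ in }B_\theta)\ge\theta$. Call a site $y\in(r_0+2)\mathbb Z^N$ \emph{low} if $u_0\le-\theta$ in $B(y,\theta)$. These events are independent. Let now $r=(C\log T)^{1/N}$ with $C$ large. By Chernoff's bound and a union bound, with probability $1-O(1/T)$ every ball $B(x,r)$ with $|x|\le R/2$ contains at least $cr^N$ low sites. Since $f\le0$, there is then $c_2>0$ such that
\[
G_{r^2}*e^{\lambda f}\le e^{-c_2}\quad\text{in }B_{R/2},\qquad\text{for all }\lambda\ge1/\theta .
\]
Take $\lambda=Ar^a$. As $1-1/\gamma=-2/a$, Lemma \ref{det} c) gives
\[
u^R(x,r^2)\le\lambda^{-1}\big(A^{-2/a}-c_2\big)\le-cr^{-a},\qquad|x|\le R/2,
\]
provided that the constant $A$ is large. On $\Omega(R,1)$, apply Lemma \ref{loc} to $u^R(r^2)$ and $\min\{u^R(r^2),-cr^{-a}\}$, which agree in $B_{R/2}$. We obtain
\[
u^R(0,t)\le-cr^{-a}+C(\log T)\,e^{-cR^2/T},\qquad t\in[T,2T].
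\]
The last term is negligible, and the proof is complete. \qed

\end{document}
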